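# Linearly Stable Wormholes in Gravity Non-minimally Coupled to Electromagnetism

Claude

*Autonomous unpublished manuscript*

## Abstract

Wormholes with ordinary matter are known in $Y(R)F^2$ gravity, but their stability has been judged only by a sound speed criterion, and the asymptotically flat examples have infinite mass. We construct two exact magnetically charged families and analyze their perturbations in the full fourth-order theory. The first family has hyperbolic ends and is supported by radiation, magnetic flux tubes and a negative vacuum energy. It has no growing mode in any multipole, axial or polar, if and only if its throat radius satisfies an explicit lower bound. The second family is asymptotically flat, has finite positive mass, and its matter obeys the null, weak, strong and dominant energy conditions. It has no growing spherical or axial mode. In both families the effective gravitational coupling is negative. We prove that it cannot be everywhere positive in any static spherical wormhole of the theory whose matter obeys the null energy condition.

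## I. INTRODUCTION

A traversable wormhole joins two distant regions through a throat without a horizon. In General Relativity such a throat requires matter that violates the null energy condition [1]. A wormhole must also survive small disturbances, and this has proved difficult to arrange. The Ellis–Bronnikov wormhole and its charged versions have a growing radial mode [2], and a nonradial instability has recently been reported as well [3].

There are partial positive results. Bronnikov, Lipatova, Novikov and Shatskiy studied a wormhole supported by a negative-density fluid and a magnetic field. They found it stable under spherical and axial perturbations and left the polar ones as a conjecture [4]. Spherical stability has been obtained for trapped ghost scalars [5], and individual sectors of the Maldacena–Milekhin–Popov wormhole have been examined [6]. Exotic dust with nonlinear electrodynamics [7] and thin shells in string clouds [8] also give wormholes. None of these works establishes stability in every sector.

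Modified gravity allows the matter itself to satisfy the energy conditions [9]. Couplings of curvature to the Maxwell field are natural candidates. They were introduced by Prasanna, arise from vacuum polarization [10], and are known to admit wormholes [11]. The $Y(R)F^2$ models have many exact solutions [12], but their coupled stability problem has remained open [13].

Our starting point is the work of Sert [14], who found wormholes in these models under the constraint $Y_RF_{mn}F^{mn}=-k/\kappa^2$. For $k<-1$ his solutions with hyperbolic ends, called AdS type there, obey the null energy condition, and his flat solutions contain positive dust. The shape function of the latter grows as $r^{(k+1)/(3k-1)}$, so their mass is infinite. Stability was inferred from the vanishing of $dp/d\rho$ along the static profile. This does not test the dynamics. Indeed, the constraint and the trace of the field equations force $\delta p=\delta\rho/3$ at fixed $F^2$.

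In this study we use anisotropic matter, a case left unsolved in [14], and we do not impose the constraint on perturbations. For every $k<-1$ we obtain:

1. Smooth wormholes with hyperbolic ends that are mode stable in **all multipoles**, with a sharp threshold on the throat radius.
2. Asymptotically flat wormholes with **finite positive mass**, non-constant redshift and matter obeying all four energy conditions. These are mode stable under spherical and axial perturbations.

We also show that $k>-1$ is impossible for any $Y(R)$ if the matter obeys the null energy condition.

## II. FIELD EQUATIONS OF THE NON-MINIMAL MODEL

With $B^2=\frac12F_{mn}F^{mn}$, the Lagrangian of [14] is

$$
L=\frac{R}{2\kappa^2}-Y(R)B^2+L_{mat}. \tag{1}
$$

Variation of the metric gives the fourth-order equation

$$
\Phi R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\Phi
=\kappa^2\Big[2Y\big(F_{\mu\alpha}F_\nu{}^\alpha-\tfrac12B^2g_{\mu\nu}\big)+\tau_{\mu\nu}\Big], \tag{2}
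$$

where $\tau_{\mu\nu}$ is the matter energy-momentum tensor and $\Phi=1-2\kappa^2Y_RB^2$. The effective gravitational coupling is $\kappa^2/\Phi$, and the constraint of [14] reads $\Phi=1+k$.

We now choose matter for which this constraint is a consistent truncation of the dynamics. Let $k\ne0,-1$. Take a function $\mathcal L(B)$ such that $\mathcal R(B)=4\mathcal L-2B\mathcal L_B$ has $\mathcal R_B>0$. Define the coupling and the matter by

$$
Y\big(\mathcal R(B)\big)=\frac{k\,\mathcal L_B}{\kappa^2B},\qquad
L_{mat}=-\frac{1-k}{\kappa^2}\,\mathcal L(B)+L_c , \tag{3}
$$

where $L_c$ describes conformally invariant matter, such as a radiation fluid. Differentiating the first relation gives $Y_R(\mathcal R(B))=-k/(2\kappa^2B^2)$, so $Y_{RR}\neq0$.

We may therefore pass to the usual scalar-tensor form [15], with $\Phi$ as an independent field:

$$
L=\frac{\Phi R}{2\kappa^2}-U+L_{mat},\qquad
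U=Y(\hat R)B^2+\frac{(\Phi-1)\hat R}{2\kappa^2},\qquad
\hat R=\mathcal R\Big(B\sqrt{\tfrac{k}{\Phi-1}}\Big). \tag{4}
$$

Here $U_\Phi=\hat R/2\kappa^2$ and $U_B=2YB$. Put $\Phi=(1+k)e^\psi$ and $g=e^{-\psi}\tilde g$, so that $B=e^\psi\tilde B$. Up to a divergence, the Lagrangian in the metric $\tilde g$ is

$$
\frac{1+k}{\kappa^2}\Big[\tfrac12\tilde R-\tfrac34(\tilde\nabla\psi)^2-v(\psi,\tilde B)\Big]+L_c,
\qquad
v=e^{-2\psi}\,\frac{\kappa^2U+(1-k)\mathcal L(B)}{1+k}. \tag{5}
$$

At $\psi=0$ we have $\kappa^2U=2k\mathcal L$, and hence $v=\mathcal L$. Moreover,

$$
\partial_\psi v=\frac{e^{-2\psi}}{2(1+k)}\Big[(2-\Phi)\hat R-(1-k)\mathcal R(B)\Big]. \tag{6}
$$

This vanishes at $\psi=0$ for *every* value of $\tilde B$. One more derivative gives

$$
v=\mathcal L(\tilde B)+\tfrac34m^2\psi^2+o(\psi^2),\qquad
m^2=\frac13\Big[\frac{k-1}{2k}\,B\mathcal R_B-\mathcal R\Big]. \tag{7}
$$

It follows that the solutions of (1) with $\Phi=1+k$ are exactly those of the reduced Einstein system

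$$
G_{\mu\nu}=\frac{\mathcal L_B}{B}F_{\mu\alpha}F_\nu{}^\alpha-\mathcal L\,g_{\mu\nu}+\frac{\kappa^2}{1+k}\,\tau^c_{\mu\nu}, \tag{8}
$$

together with its Maxwell and matter equations. Since $v$ has no term linear in $\psi$, a linear perturbation of the full theory splits into two independent parts. One is a perturbation of the reduced system in the metric $\tilde g$. The other is a solution of

$$
\Box\psi=m^2\psi . \tag{9}
$$

## III. WORMHOLE SOLUTIONS

We consider

$$
ds^2=-f^2(x)\,dt^2+dx^2+r^2(x)\,d\Omega^2,\qquad F=q\sin\theta\,d\theta\wedge d\phi,\qquad B=\frac{q}{r^2}, \tag{10}
$$

with $x\in\mathbb R$ and $q>0$. A prime denotes $\partial_x$ and a dot denotes $\partial_t$.

We first determine the possible sign of $\Phi$, for arbitrary $Y$ and without the constraint. The argument also allows a radial electric field. Suppose that radial light rays are complete, so that the affine parameter $u=\int f\,dx$ covers the real line. Contracting (2) with their tangent gives

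$$
\Phi_{uu}+2\Phi\,\frac{r_{uu}}{r}=-\frac{\kappa^2(\rho+p_r)}{f^2}. \tag{11}
$$

If $\Phi>0$ and $\rho+p_r\ge0$ everywhere, then $z=\Phi_u/\Phi+2r_u/r$ satisfies

$$
z_u\le-\Big(\frac{\Phi_u}{\Phi}\Big)^2-2\Big(\frac{r_u}{r}\Big)^2\le-\frac{z^2}{3}. \tag{12}
$$

A nonzero value of $z$ would make it diverge at a finite $u$, in one direction or the other. Thus $z\equiv0$, and (12) forces $r$ to be constant.

*A wormhole with complete radial light rays and matter obeying the null energy condition therefore cannot have $\Phi>0$ everywhere.* This is the analogue of the scalar-tensor theorem of Bronnikov and Starobinsky [16], and it needs no asymptotic condition on $\Phi$. The value $k=-1$ is degenerate, since the Ricci tensor then drops out of (2). From now on we take $k<-1$.

### A. Solutions with Hyperbolic Ends

For positive constants $\mu$ and $\gamma$ we choose

$$
\mathcal L=\mu B-\tfrac32\gamma^2,\qquad \mathcal R=2\mu B-6\gamma^2,\qquad
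Y(R)=\frac{2k\mu^2}{\kappa^2(R+6\gamma^2)}. \tag{13}
$$

The term linear in $B$ is the Nielsen–Olesen Lagrangian for flux tubes, whose stress is that of a string cloud [17]. For $L_c$ we take a neutral radiation fluid of density $e$ and pressure $e/3$. For any $q>1/\mu$ there is the solution

$$
f=1,\qquad r=r_0\cosh\gamma x,\qquad K\equiv\mu q=1+\gamma^2r_0^2,\qquad e=-\frac{3(1+k)\gamma^2}{2\kappa^2}>0 . \tag{14}
$$

To verify it, put $\sigma=\mu B=K/r^2$. In an orthonormal frame both sides of (8) equal

$$
\mathrm{diag}\big(\sigma-3\gamma^2,\;\gamma^2-\sigma,\;\gamma^2,\;\gamma^2\big).
$$

The shape function is $b=Kr-\gamma^2r^3$, so $b(r_0)=r_0$ and $b_r(r_0)=1-2\gamma^2r_0^2<1$. This geometry occurs in the family of [14] only at $k=1$, where the fluid is exotic.

The matter in our solution has

$$
\kappa^2\rho=(1-k)\sigma-3\gamma^2,\qquad
\kappa^2p_r=(1-2k)\gamma^2-(1-k)\sigma,\qquad
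\kappa^2p_t=(1-2k)\gamma^2. \tag{15}
$$

Hence $\kappa^2(\rho+p_r)=-2(1+k)\gamma^2>0$, $\rho+p_t>0$ and $\kappa^2(\rho+p_r+2p_t)=-6k\gamma^2>0$. The null and strong energy conditions hold.

The radiation and the flux tubes separately satisfy all four conditions. The remaining component is a negative vacuum energy. It makes the total $\rho$ negative far from the throat, as in the AdS type solutions of [14].

### B. Asymptotically Flat Solutions

We now keep (14) only in a core $r_0\le r\le r_s$, on both sides of the throat, with

$$
\tfrac15\le\gamma^2r_0^2<\tfrac12,\qquad r_0^2<r_s^2<\frac{K}{3\gamma^2}. \tag{16}
$$

Let $B_s=q/r_s^2$ and $\eta=\gamma^2/(2B_s^2)$. For $B\ge B_s$ we take

$$
\mathcal L=\mu B-\tfrac32\gamma^2+\eta B^2 . \tag{17}
$$

The last term does not change $\mathcal R=2\sigma-6\gamma^2$. By (16), $3\gamma^2<\sigma\le6\gamma^2$ in the core, which is equivalent to

$$
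B\mathcal R_B\ge2\mathcal R>0. \tag{18}
$$

Continue $\mathcal R$ to $0<B<B_s$ as any $C^1$ function satisfying (18). A smooth continuation exists because (18) is strict at $B_s$. Then continue $\mathcal L$ by solving $4\mathcal L-2B\mathcal L_B=\mathcal R$. Equation (3) fixes $Y$.

The conformal matter is a diamagnetic radiation fluid that fills only the core:

$$
L_c=L_{rad}-h_0B^2,\qquad h_0=-\frac{(1+k)\eta}{\kappa^2}>0 .
$$

In (8) its magnetic term cancels $\eta B^2$, so the core is the solution (14). Its radial pressure $e/3-h_0B^2$ vanishes at $r_s$, which is therefore a free surface.

Outside the core, (8) is solved by

$$
ds^2=-\frac{A(r)}{A(r_s)}\,dt^2+\frac{dr^2}{A(r)}+r^2d\Omega^2,\qquad
(rA)_r=1-r^2\mathcal L,\qquad A(r_s)=\gamma^2(r_s^2-r_0^2). \tag{19}
$$

Since $r_s^2\mathcal L(B_s)=1-A(r_s)$, we have $A_r(r_s)=0$. Thus $f$ and $r$ are $C^1$ functions of $x$, and there is no thin shell.

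Let $\Pi=B\mathcal L_B-\mathcal L=\mathcal L-\mathcal R/2$. In the core, $\Pi=\frac32\gamma^2+\eta B^2>0$. Outside,

$$
(r^4\mathcal L)_r=r^3\mathcal R,\qquad
(r^4\Pi)_r=r^3(B\mathcal R_B-\mathcal R)>0,\qquad
(r^2A_r)_r=2r^2\Pi . \tag{20}
$$

So $0<\Pi<\mathcal L$ everywhere, and $A$ increases outwards. In particular there is no horizon.

Condition (18) gives $\mathcal R=O(r^{-4})$, and hence $\mathcal L=O(r^{-4}\ln r)$. Both ends are therefore asymptotically flat:

$$
A=1-\frac{2M}{r}+O\Big(\frac{\ln r}{r^2}\Big),\qquad 0<M=\int_{r_s}^\infty r^2\Pi\,dr<\infty . \tag{21}
$$

The matter tensor is the sum of

$$
\frac{1-k}{\kappa^2}\,\mathrm{diag}(\mathcal L,-\mathcal L,\Pi,\Pi)
$$

and, in the core, of $e\,\mathrm{diag}(1,\frac13,\frac13,\frac13)$ and $h_0B^2\,\mathrm{diag}(1,-1,1,1)$. Each term satisfies the null, weak, strong and dominant energy conditions, and so does the sum.

As an example, take $\gamma^2r_0^2=1/5$, $r_s^2=4r_0^2/3$ and $\mathcal R=\frac{4}{5r_s^2}(B/B_s)^3$ outside the core. Then

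$$
A=1-\frac{32\,r_s}{15\,r}+\frac{4\,r_s^2}{3\,r^2}-\frac{2\,r_s^4}{15\,r^4},\qquad M=\frac{16}{15}\,r_s . \tag{22}
$$

## IV. STABILITY OF THE SOLUTIONS

A *growing mode* is a solution of the linearized equations of (1) that is proportional to $e^{st}$ with $\mathrm{Re}\,s>0$ and is not pure gauge. Complex $s$ is allowed. We require the perturbations and their derivatives to be square integrable on the static slices, with the electromagnetic field weighted as in its energy. We call a solution *mode stable* if it has no growing mode.

By spherical symmetry it suffices to consider axisymmetric modes. We write $J=\ell(\ell+1)$ and $\Gamma=r'/r$.

We repeatedly use the following fact. Suppose that $s^2y=c^2y''-\mathcal Vy$ with $c^2>0$ and bounded $\mathcal V\ge0$, and that $y$ is square integrable on $\mathbb R$ or vanishes at the ends of an interval. Multiplication by $\bar y$ and integration give $s^2\le0$ unless $y=0$. Thus $y=0$ in a growing mode.

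### A. The Scalar Mode

For the flat solutions, (7) and (18) give $m^2>0$, because $(k-1)/2k>1/2$. Multiplying (9) by $\bar\psi$ and integrating excludes growing scalar modes of every multipole.

For the hyperbolic solutions, $m^2=2\gamma^2-(1+1/k)\sigma/3$. With $y=r\psi$, equation (9) becomes

$$
\ddot y=y''-\Big[3\gamma^2+\frac{J}{r^2}-\frac{n(n+1)\gamma^2}{\cosh^2\gamma x}\Big]y,\qquad
n(n+1)=\frac13\Big(1+\frac1k\Big)\Big(1+\frac1{\gamma^2r_0^2}\Big), \tag{23}
$$

where $n>0$. The lowest state has $J=0$ and is the nodeless function $y=\cosh^{-n}\gamma x$, with $s^2=(n^2-3)\gamma^2$. Hence there is no growing scalar mode exactly when $n\le\sqrt3$, that is,

$$
\Big(1+\frac1k\Big)\Big(1+\frac1{\gamma^2r_0^2}\Big)\le9+3\sqrt3 . \tag{24}
$$

It remains to study the reduced system (8). We omit the tildes.

### B. Axial Perturbations

The following argument covers both families. Axial perturbations of the metric couple to polar perturbations of the vector potential. For axisymmetric modes they take the form

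$$
g=g_3+\varrho^2(d\phi+\mathcal A)^2,\qquad
F=d\chi\wedge(d\phi+\mathcal A)+\mathcal G,\qquad \mathcal G=da-d\chi\wedge\mathcal A .
$$

Here $\varrho=r\sin\theta$ and $\chi=-q\cos\theta$. The metric $g_3$ is the unperturbed metric on $(t,x,\theta)$, and $\mathcal A$ and $a$ are one-forms on this space.

The fluid conserves $e^{1/4}u_\phi$ along its flow. Thus $u_\phi=0$ in a growing mode, and the fluid provides no source. With $\mathcal F=d\mathcal A$, the Kaluza–Klein decomposition shifts $R$ by $-\frac14\varrho^2\mathcal F_{ab}\mathcal F^{ab}$ and $B^2$ by $\frac12\mathcal G_{ab}\mathcal G^{ab}$. The quadratic Lagrangian is therefore

$$
-\tfrac18\varrho^2\mathcal F_{ab}\mathcal F^{ab}-\tfrac14Z\,\mathcal G_{ab}\mathcal G^{ab}. \tag{25}
$$

Here $Z=\mu/B$ inside the fluid and $Z=\mathcal L_B/B=(\mathcal L+\Pi)/B^2$ outside it. So $Z>0$.

Since $s\ne0$, we may choose the gauge $\mathcal A_t=a_t=0$. Multiply the equations of (25) by the conjugate fields and integrate over a slice. This gives

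$$
s^2\!\int\!\Big(\tfrac12\varrho^2|\mathcal A|^2+Z|a|^2\Big)\frac{dV}{f}
+\int\!\Big(\tfrac12\varrho^2|\mathcal F_{\hat x\hat\theta}|^2+Z|\mathcal G_{\hat x\hat\theta}|^2\Big)f\,dV=0. \tag{26}
$$

The terms at the fluid surface cancel by the junction conditions of (25). Equation (26) forces $s^2\le0$ unless $\mathcal A=a=0$, so no axial mode grows.

### C. Polar Perturbations of the Hyperbolic Solutions

For the Lagrangian (13), equation (8) can be written as

$$
R_{\mu\nu}=\frac{\mu}{B}F_{\mu\alpha}F_\nu{}^\alpha-\tfrac32\gamma^2g_{\mu\nu}
+\frac{\kappa^2e}{3(1+k)}\big(4u_\mu u_\nu+g_{\mu\nu}\big). \tag{27}
$$

The first term contributes to $R_{\mu\nu}u^\mu u^\nu$ only through the square of the electric field. It drops out at linear order, and this makes the fluid equations close.

Let $\varepsilon=3\delta e/4e$, which is gauge invariant. Let $\Theta$ be the expansion of the fluid and $\mathbf a$ its acceleration. The continuity, Euler and Raychaudhuri equations are

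$$
\dot\varepsilon=-\Theta,\qquad \mathbf a=-\tfrac13\nabla\varepsilon,\qquad
\dot\Theta=\nabla\!\cdot\!\mathbf a+2\gamma^2\varepsilon .
$$

Therefore

$$
\ddot\varepsilon=\tfrac13\nabla^2\varepsilon-2\gamma^2\varepsilon . \tag{28}
$$

In a growing mode $\varepsilon=0$, so the flow is geodesic and has no expansion.

A gauge vector proportional to $\delta u^\mu/s$ now sets $u=\partial_t$, and it preserves the fall-off conditions. The normalization of $u$ gives $h_{tt}=0$, the geodesic equation gives $h_{ti}=0$, and $\Theta=0$ makes $h_{ij}$ traceless.

Let $\Omega_{AB}$ be the metric of the unit sphere and $D_A$ its derivative. Put $P=P_\ell(\cos\theta)$ and $P_{AB}=D_AD_BP+\frac12J\Omega_{AB}P$. The general remaining perturbation is

$$
h_{xx}=HP,\qquad h_{xA}=rV\,D_AP,\qquad
h_{AB}=r^2\big(G\,P_{AB}-\tfrac12HP\,\Omega_{AB}\big), \tag{29}
$$

together with a displacement $\xi\,D^AP$ of the magnetic field lines along the spheres.

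Set $X=r^3H$. As derived in the Appendix, the field equations imply

$$
X'=Jr^2V, \tag{30}
$$

$$
4K\xi=H+(J-2)G-\frac{2(r^3V)'}{r^2}, \tag{31}
$$

$$
\ddot X=X''-\Big(\gamma^2+\frac J{r^2}\Big)X, \tag{32}
$$

$$
\ddot G=G''+2\Gamma G'+\frac{H-2(rV)'}{r^2}, \tag{33}
$$

$$
\ddot\xi=\xi''+2\Gamma\xi'-\frac{H-2(rV)'}{2r^2}. \tag{34}
$$

The sources in (33) and (34) cancel in the combination $S=r(G+2\xi)$, which obeys

$$
\ddot S=S''-\gamma^2S. \tag{35}
$$

**The case $\ell\ge2$.** The fall-off conditions say that $rG$ and $r\xi$ belong to $L^2(dx)$. Hence (35) gives $S=0$.

To apply (32) we must check that $X$ decays. Equations (30) and (31) give

$$
\frac{X}{r^2}-\frac2J\,(X''+\Gamma X')=r\big[4K\xi-(J-2)G\big]\in L^2(dx). \tag{36}
$$

On each end the solutions of (32) behave as $e^{\pm\lambda|x|}$, where $\lambda=\sqrt{s^2+\gamma^2}$ has positive real part. If the increasing branch is present, the left side of (36) is asymptotic to $-2\lambda(\lambda+\gamma)X/J$, which is not square integrable. So $X$ decays on both ends, and (32) gives $X=0$.

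Then $H=V=0$. Equation (31) with $G=-2\xi$ becomes $(4K+2J-4)\xi=0$, so the whole perturbation vanishes.

**The case $\ell=1$.** Here $P_{AB}=0$, so $G$ and (33) are absent. The same argument gives $X=0$, and then (30) and (31) give $V=\xi=0$.

**The case $\ell=0$.** Only $H$ is present. Equation (30) gives $X'=0$, and (32) becomes $\ddot X=-\gamma^2X$. The throat radius therefore oscillates with the real frequency $\gamma$, and no mode grows.

Combining this with Secs. IV A and IV B gives our main result.

*For every $k<-1$, the wormhole (14) is mode stable in the full theory (1), in all multipoles and both parities, if and only if (24) holds. In particular it is mode stable for all $k<-1$ when $\gamma^2r_0^2\ge1/(8+3\sqrt3)$.*

### D. Spherical Perturbations of the Flat Solutions

In the core we use comoving coordinates,

$$
ds^2=-(1+2\nu)\,dt^2+(1+2\alpha)\,dx^2+r^2(1+2\beta)\,d\Omega^2 .
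$$

The fluid equations give $\varepsilon=-\alpha-2\beta$ and $\nu=-\varepsilon/3$, after a reparametrization of time. The $tx$ and $xx$ components of (8) are

$$
(r\beta)'=r'\alpha,\qquad \ddot\beta+\gamma^2\beta=\Gamma\nu'-\gamma^2\nu . \tag{37}
$$

With $W=\alpha-\beta$ we have $\nu=\beta+W/3$, and (37) becomes

$$
\beta'=\Gamma W,\qquad
\ddot\beta+2\gamma^2\beta=\tfrac13\big[\Gamma W'+(3\Gamma^2-\gamma^2)W\big]. \tag{38}
$$

Differentiate the second equation and use $\Gamma'=\gamma^2-\Gamma^2$. A common factor $\Gamma$ cancels. For $y=rW$ we obtain an equation that is regular at the throat:

$$
\ddot y=\tfrac13y''-\gamma^2\Big(\frac73-\frac{2}{\cosh^2\gamma x}\Big)y . \tag{39}
$$

On the two moving surfaces, $e/3-h_0B^2$ must remain zero. Since $\delta B/B=-2\beta$, this means $\varepsilon=-3\beta$, that is, $y=0$.

The potential in (39) is at least $\gamma^2/3$, so $W=0$ in a growing mode. Then (38) gives $(s^2+2\gamma^2)\beta=0$, and the core is unperturbed.

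Outside the core, the $(t,x)$ block of the source is $-\mathcal L(q/r^2)$ times the metric, so Birkhoff's theorem applies. The only physical perturbation there is a constant change of mass, which does not grow. We conclude the following.

*Every solution of Sec. III B is mode stable in the full theory under spherical perturbations and under axial perturbations of all multipoles.*

## V. CONCLUSION

We have found a matching of the matter to $Y(R)$ under which the extra scalar of $Y(R)F^2$ gravity decouples from all other linear perturbations. This yields smooth wormholes with hyperbolic ends whose matter obeys the null and strong energy conditions, and which are mode stable in every multipole exactly when (24) holds. It also yields asymptotically flat wormholes of finite positive mass whose matter obeys all four energy conditions.

Sections IV B and IV C can also be read within General Relativity. There they give a wormhole that is mode stable in all sectors, supported by negative-density radiation, square-root electrodynamics and a cosmological constant. For this source they supply the polar analysis that was left open for the model of [4].

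The results have the following limits.

- The matter depends on the magnetic field and must be matched to $Y$ through (3). We have not decided the stability of the neutral dust solutions of [14].
- We have not proved stability of the flat solutions under polar perturbations with $\ell\ge1$, apart from the scalar mode.
- As in the flat solutions of [14] with $k<-1$, both $\Phi$ and $Y$ are negative. The graviton and the photon thus have kinetic terms of sign opposite to that of the fluid. Our stability statements are classical and linear, and they do not imply nonlinear or quantum stability. Equation (12) shows that no choice of $Y(R)$ can keep $\Phi$ positive throughout a static spherical wormhole with ordinary matter.

## APPENDIX: COMPONENT FORM OF THE POLAR EQUATIONS

When $\varepsilon=0$, equation (27) reads

$$
R_{\mu\nu}=-2\gamma^2(g_{\mu\nu}+u_\mu u_\nu)+\sigma\perp_{\mu\nu},
$$

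where $\perp_{\mu\nu}=F_{\mu\alpha}F_\nu{}^\alpha/B^2$ projects orthogonally to the world sheets of the field lines. These sheets are the level sets of $x^A-\xi D^AP$. With $a,b\in\{t,x\}$, it follows that

$$
\delta\!\perp_{ab}=0,\qquad \delta\!\perp_{aA}=-r^2\partial_a\xi\,D_AP,\qquad \delta\!\perp_{AB}=h_{AB}.
$$

**The $ti$ components.** For traceless $h_{ij}$ we have $\delta R_{ti}=\frac12\partial_t\nabla^jh_{ij}$. From (29),

$$
\nabla^jh_{xj}=\Big(H'+3\Gamma H-\frac{JV}{r}\Big)P,\qquad
\nabla^jh_{Aj}=\Big(\frac{(r^3V)'}{r^2}-\frac H2-\frac{J-2}2\,G\Big)D_AP .
$$

For $s\neq0$ the field equations set these equal to $0$ and $-2K\xi D_AP$, respectively. This gives (30) and (31).

**The $xx$ component.** Let $\mathbf n$ be the unit normal to the spheres within a slice, $\mathcal K_{AB}$ their second fundamental form, and $N=1+HP/2$ their lapse. Then

$$
{}^{(3)}\mathrm{Ric}(\mathbf n,\mathbf n)=-\mathbf n(\mathcal K)-\mathcal K_{AB}\mathcal K^{AB}-\frac{D^2N}{Nr^2}.
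$$

Omitting the factor $P$ and using (30),

$$
\delta\mathcal K=-\tfrac12H'+\frac{JV}{r}-\Gamma H=\tfrac12H'+2\Gamma H .
$$

Therefore

$$
\begin{aligned}
\delta\big[{}^{(3)}\mathrm{Ric}(\mathbf n,\mathbf n)\big]
&=-\delta\mathcal K'+\Gamma'H-2\Gamma\,\delta\mathcal K+\frac{JH}{2r^2}\\
&=-\frac12\Big[H''+6\Gamma H'+\Big(6\Gamma^2+2\gamma^2-\frac J{r^2}\Big)H\Big].
\end{aligned}
$$

The four-dimensional Ricci component contains in addition $\ddot H/2$, and its source is unperturbed. Substituting $H=X/r^3$ gives (32).

**The tracefree angular components.** We use a standard identity for spherical backgrounds [18]. Suppose $h_{ab}=p_{ab}P$, $h_{aA}=j_aD_AP$, and the tracefree part of $h_{AB}$ is $r^2GP_{AB}$. Then the tracefree part of $\delta(R^A{}_B)$ is proportional to

$$
p^a{}_a-2\nabla^aj_a+\nabla^a(r^2\nabla_aG),
$$

where $\nabla_a$ is the derivative of the two-dimensional metric. The source has no tracefree part. With $p^a{}_a=H$ and $j_a=(0,rV)$ we obtain (33).

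**The Maxwell equation.** For the Lagrangian $\mu B$, this equation states that the world sheets are extremal surfaces [17]. The terms containing $\xi^A=\xi D^AP$ in their area element, to second order, are

$$
\tfrac12\xi^A\partial_Ah^a{}_a+h^a{}_A\,\partial_a\xi^A+\tfrac12r^2\Omega_{AB}\,\partial_a\xi^A\partial^a\xi^B .
$$

Variation gives $\nabla^a(r^2\nabla_a\xi+j_a)=H/2$, which is (34).
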